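\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{ANYONS: COVARIANT LOCALIZATION\\ AND EXTENDED FORMULATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended formulation of a (2+1)-dimensional particle of arbitrary spin is
known to reduce to the minimal one. We prove a converse at the quantum level:
every covariant conserved probability current of the minimal formulation is a
mixture of the currents of an explicit two-parameter family of extended
formulations. For all these currents we relate the position to the
noncommuting covariant coordinates. We then find, for every real spin, the
exact lower bound on the dispersion of the position and the currents that are
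optimal.
\end{abstract}

\newpage
\section{Introduction}

A particle of mass $m>0$ in 2+1 dimensions may have any real spin $s$. Such
anyons \cite{any} can be described by group-theoretical means, without a
statistical gauge field \cite{jac,p1,md}. Cort\'es and Plyushchay \cite{cp}
compared two canonical descriptions of this kind. The minimal one has no spin
variables. Its covariant coordinates $\tilde x_\mu$ do not commute, and its
commuting coordinates $q_\mu$, of Newton-Wigner type \cite{new}, are not
covariant. The extended one has an internal spin vector $J_\mu$ and covariant
commuting coordinates $x_\mu$. They showed that the classical extended system
reduces to the minimal one, and that $x_\mu=\tilde x_\mu$ only for
$-J^2=s^2$, when spin is parallel to momentum. Later they generalized the
reduction to arbitrary internal variables \cite{cp2}. Several extended field
equations were unified in Ref.~\cite{hpv}. For one of them, the Jackiw-Nair
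equation, a conserved current was given and the position uncertainty was
studied numerically in Refs.~\cite{mg}.

These works start from an extended system. Here we go in the opposite
direction. We take the quantum minimal formulation and ask only that the
probability density of the position be the time component of a conserved
Lorentz vector. We show that every such density is a mixture of densities
coming from extended formulations, and we list the formulations that are
needed.

The list also fixes how well an anyon can be localized covariantly. Let
$\Delta^2=\langle{\bf x}^2\rangle-\langle{\bf x}\rangle^2$ be the dispersion
at a fixed time. We prove that for every such current and every state
\begin{equation}
\Delta^2>\ell^2,\qquad
m^2\ell^2=
\begin{cases}
\dfrac{1-2|s|}{4}, & |s|\leq\frac12,\\[2ex]
\dfrac{3|s|}{2}\,
\sin^2\Bigl(\dfrac13\arccos\dfrac{1}{\sqrt{2|s|}}\Bigr), & |s|\geq\frac12 .
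\end{cases}
\label{main}
\end{equation}
If the mean position is required to be that of the covariant coordinates
$\tilde x_i$ of Ref.~\cite{cp}, then
\begin{equation}
\Delta^2>\Delta^2(\tilde{\bf x})+\tilde\ell^{\,2},\qquad
m^2\tilde\ell^{\,2}=\frac12\,\min_{z\geq\max(0,\,2|s|-1)}
\Bigl(1+z-|s|\sqrt{\frac{z}{1+z}}\,\Bigr).
\label{main2}
\end{equation}
Neither constant can be increased, for any $s$.

The description of localization by positive covariant currents goes back to
Gerlach, Gromes and Petzold \cite{ggp}, who treated the scalar particle in 3+1
dimensions. Castrigiano \cite{cas} analysed these scalar currents and bounded
their form factor. Refs.~\cite{cdm} construct causal localization observables
from the scalar and Dirac currents. It is also known that positive energy Dirac
states can be arbitrarily narrow \cite{narrow}, which agrees with the zero of
(\ref{main}) at $|s|=1/2$. To our knowledge, the classification for anyons and
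the bounds (\ref{main}), (\ref{main2}) are new. Our main tool is Ando's
factorization of operators of numerical radius one \cite{ando}, which we
reprove in the form needed. What we add to it is that the extremal
factorization is automatically Lorentz covariant.

In sect.~2 we set up the quantum minimal formulation and define its
probability currents. In sect.~3 we construct the extended formulations and
prove that they exhaust these currents. Sect.~4 deals with the coordinates and
derives the two bounds. Sect.~5 contains concluding remarks.

\section{Minimal formulation}

We use $\eta_{\mu\nu}={\rm diag}(-,+,+)$, $\epsilon^{012}=1$ and
$\epsilon_{12}=1$, and from now on put $\hbar=m=1$. Scalar products are
antilinear in the first argument.

Let $G=\overline{SL(2,R)}$ be the universal covering of the Lorentz group, and
let $\Lambda(g)$ be the Lorentz matrix of $g\in G$. The generators obey
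$[J_\mu,J_\nu]=-i\epsilon_{\mu\nu\lambda}J^\lambda$. With
$J_\pm=-(J_1\pm iJ_2)$ this reads $[J_0,J_\pm]=\pm J_\pm$, $[J_+,J_-]=-2J_0$.
Rotations and boosts are given by
\begin{equation}
r(\theta)=e^{-i\theta J_0},\quad L_i(\zeta)=e^{\zeta B_i},\quad
B_1=\tfrac12(J_+-J_-),\quad B_2=-\tfrac i2(J_++J_-),
\label{gen}
\end{equation}
and the commutation relations imply
\begin{equation}
L_1(-\zeta)J_0L_1(\zeta)=J_0\cosh\zeta+iB_2\sinh\zeta .
\label{adj}
\end{equation}

Assign to $g\in G$ the momentum $p^\mu=\Lambda^\mu{}_0(g)$. The positive energy
states of spin $s$ are the functions on $G$ with
\[
\phi(gr(\theta))=e^{is\theta}\phi(g),\qquad
\|\phi\|^2=\int|\phi|^2d\omega=1,\qquad d\omega=d^2p/p^0 .
\]
A Lorentz transformation $h$ replaces $\phi(g)$ by $\phi(h^{-1}g)$, and
translations act by the usual phases. If ${\bf p}$ has polar angle $\theta$ and
$p^0=\cosh\zeta$, the pure boost to $p$ is $g_p=r(\theta)L_1(\zeta)r(-\theta)$.
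The Newton-Wigner wave function at time $x^0$ is
\[
\chi({\bf p})=(p^0)^{-1/2}e^{-ip^0x^0}\phi(g_p)\in L^2(d^2p).
\]
On it, the two sets of coordinates of Ref.~\cite{cp}, taken at this time, act
as
\begin{equation}
q_i=i\frac{\partial}{\partial p_i},\qquad
\tilde x_i=q_i-\frac{s\,\epsilon_{ij}p_j}{1+p^0},\qquad
[\tilde x_1,\tilde x_2]=\frac{is}{p^0}.
\label{tx}
\end{equation}

Instead of choosing position operators, consider a current that is quadratic in
the state and covariant under translations,
\begin{equation}
j^\mu(x)=\frac1{(2\pi)^2}\int d\omega'\,d\omega\;e^{i(p-p')x}\,
\overline{\phi(g')}\,k^\mu(g',g)\,\phi(g).
\label{cur}
\end{equation}
Here $\phi$ is continuous, with compact support in $p$. We assume that the
kernel is continuous and that
$k^\mu(g'r(\theta'),gr(\theta))=e^{is(\theta'-\theta)}k^\mu(g',g)$, so that the
integrand depends only on the momenta. We call (\ref{cur}) a {\it probability
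current} if it is a Lorentz vector, has a nonnegative normalized density, and is
conserved. For the kernel these conditions read
\begin{gather}
k^\mu(hg',hg)=\Lambda^\mu{}_\nu(h)\,k^\nu(g',g),\label{cov}\\
\sum_{n,n'}\bar c_{n'}\,k^0(g_{n'},g_n)\,c_n\geq0,\qquad k^0(g,g)=p^0,
\label{pos}\\
(p-p')_\mu\,k^\mu(g',g)=0,\label{con}
\end{gather}
where (\ref{pos}) holds for all finite sets of $g_n\in G$ and $c_n\in\mathbb C$.
Then $\int j^0d^2x=\|\phi\|^2$, and by the Schwarz inequality the map
$\phi\mapsto j^0\in L^1(d^2x)$ extends continuously to all states. No wave
equation and no internal variables have been assumed.

Any two momenta can be brought by a Lorentz transformation to the form
$(\cosh\zeta,\mp\sinh\zeta,0)$. A kernel obeying (\ref{cov}) is therefore
determined by the three functions
\begin{equation}
F^\mu(\zeta)=k^\mu\bigl(L_1(-\zeta),L_1(\zeta)\bigr),
\label{breit}
\end{equation}
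and (\ref{con}) is equivalent to $F^1=0$. Finally, a space reflection takes the
currents and the coordinates (\ref{tx}) of spin $s$ into those of spin $-s$ and
preserves dispersions. We may thus assume $s\geq0$.

\section{Extended formulation}

Let $S$ be the spinor representation of $G$, in which $J_0=\sigma_3/2$ and
$B_i=\sigma_i/2$. We write its generators as $S_\mu$ and its basis as
$\up,\dn$, so that $S_+\dn=\up$ and $S_-\up=-\dn$. With
$\sigma^\mu=(1,\sigma_1,\sigma_2)$ we have
\begin{equation}
S(g)^\dagger\sigma^\mu S(g)=\Lambda^\mu{}_\nu(g)\sigma^\nu,\qquad
S(g)^\dagger\sigma_3S(g)=\sigma_3 .
\label{spinor}
\end{equation}
Take a unitary representation $D$ of $G$ on a Hilbert space $V$, with
generators $J_\mu$. The representation $R=D\otimes S$ has generators
$\Sigma_\mu=J_\mu+S_\mu$ and acts on $V\otimes\mathbb C^2$, which we equip with
its positive scalar product. Given a unit vector $u$ with
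$R(r(\theta))u=e^{-is\theta}u$, define
\begin{equation}
\psi(x)=\frac1{2\pi}\int d\omega\;e^{ipx}\phi(g)R(g)u,\qquad
j^\mu=\langle\psi,\sigma^\mu\psi\rangle .
\label{field}
\end{equation}
This field transforms locally, $\psi(x)\to R(h)\psi(\Lambda(h)^{-1}x)$. Its
current has the kernel
\begin{equation}
k^\mu(g',g)=\langle R(g')u,\sigma^\mu R(g)u\rangle ,
\label{ker}
\end{equation}
which satisfies (\ref{cov}) and (\ref{pos}). For the normalization, note that
$\sigma_1$ and $\sigma_2$ change $\Sigma_0$ by $\pm1$, so that
$\langle u,\sigma_1u\rangle=\langle u,\sigma_2u\rangle=0$.

Suppose first that $D$ is irreducible, with $J^2=C$. We use the standard
description of these representations \cite{sl2}. The eigenvalues of $J_0$ are
simple and form a string with unit spacing, and the eigenvectors are analytic
vectors. The string starts at $\alpha>0$ for the discrete series $D^+_\alpha$,
ends at $-\alpha$ for $D^-_\alpha$, and is unbounded in both directions for the
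continuous series. We denote the trivial representation by $D^-_0$. A vector
$u$ exists only if the string contains $s-\frac12$ or $s+\frac12$. In a
suitable orthonormal basis we then have
\begin{equation}
J_0|n\rangle=(s-\tfrac12+n)|n\rangle,\qquad
J_+|n\rangle=\sqrt{\kappa^2+n(n+2s)}\;|n+1\rangle,
\label{rep}
\end{equation}
with $J_-=J_+^\dagger$ and $\kappa^2=C+s^2-\frac14$, $\kappa\geq0$, and
\begin{equation}
u=a\,|0\rangle\up+b\,|1\rangle\dn,\qquad |a|^2+|b|^2=1 .
\label{u}
\end{equation}
For $\kappa>0$ both $|0\rangle$ and $|1\rangle$ are present. For $\kappa=0$
only one of them is, and the other coefficient in (\ref{u}) is zero.

If $|0\rangle$ is present, then $\|J_-|0\rangle\|^2=\kappa^2+1-2s$, and hence
\begin{equation}
\kappa^2\geq z_0\equiv\max(0,\,2s-1).
\label{unit}
\end{equation}
Equality holds for $D^+_{s-1/2}$ if $s>\frac12$, and for $D^-_{1/2-s}$ if
$s\leq\frac12$. For $s\leq1$ every $\kappa^2>z_0$ occurs in the continuous
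series, because all the radicands in (\ref{rep}) are then positive. The only
case not covered by (\ref{unit}) is
\begin{equation}
D=D^+_{s+1/2},\qquad \kappa=0,\qquad a=0 .
\label{exc}
\end{equation}

Let us see when the current is conserved. The matrix elements
$d_{n'n}=\langle n'|D(L_1(2\zeta))|n\rangle$ are analytic in $\zeta$. They are
real, since $B_1$ has a real matrix. Unitarity and
$r(\pi)L_1(\zeta)r(-\pi)=L_1(-\zeta)$ then give $d_{01}=-d_{10}$. Substituting
(\ref{ker}) and (\ref{u}) into (\ref{breit}), we find
\begin{equation}
\begin{split}
F^0&=|a|^2d_{00}+|b|^2d_{11},\qquad F^1=-2i\,d_{10}\im(\bar ab),\\
F^2&=2i\,d_{10}\re(\bar ab)\cosh\zeta
-i\bigl(|a|^2d_{00}-|b|^2d_{11}\bigr)\sinh\zeta .
\end{split}
\label{F}
\end{equation}
So (\ref{field}) is a probability current whenever the coefficients are real,
\begin{equation}
a=\cos(\gamma/2),\qquad b=\sin(\gamma/2).
\label{ab}
\end{equation}
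We call these currents, labelled by $(\kappa,\gamma)$, {\it elementary}.

Each of them belongs to a local system of covariant equations. With
$P_\mu=-i\partial_\mu$, the field (\ref{field}) obeys
\begin{equation}
(P^2+1)\psi=0,\qquad (P^\mu\Sigma_\mu-s)\psi=0 .
\label{eqs}
\end{equation}
These are the mass and spin constraints of Ref.~\cite{cp} for the spin vector
$\Sigma_\mu$. For $\kappa=0$ they fix $u$ up to a factor. For $\kappa>0$ they
leave the two-dimensional space spanned by the vectors (\ref{u}). On this space
$P^\mu S_\mu={\rm diag}(\frac12,-\frac12)$ at rest, while $J^\mu S_\mu$ has the
off-diagonal entries $\pm\kappa/2$. These two matrices and the unit matrix are
linearly independent. Some nonzero combination of the three annihilates $u$,
and so an equation $(c_1P^\mu S_\mu+c_2J^\mu S_\mu+c_3)\psi=0$ singles out
(\ref{field}) among the positive energy solutions of (\ref{eqs}).

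Two known models are contained here. The choice $\kappa^2=z_0$, $\gamma=0$ gives
a Majorana-Dirac field of the type introduced in Ref.~\cite{md}. The special
case of Ref.~\cite{cp} is quantized by a field built on the lowest vector $e$ of
$D^+_s$, with no spinor index. It has the Majorana current
$-\langle\psi,J^\mu\psi\rangle/s$. From (\ref{adj}) and
$\langle e,D(L_1(2\zeta))e\rangle=(\cosh\zeta)^{-2s}$ one gets for this current
$F^\mu=(\cosh\zeta)^{-2s-1}(1,0,i\sinh\zeta)$. By (\ref{F}), it is the
elementary current (\ref{exc}).

We now turn to the converse and start from an arbitrary probability current.
Let $E$ be the space of finite formal linear combinations of elements of $G$,
on which $G$ acts from the left. The kernels $k^\mu$ define sesquilinear forms
on $E$. For any form we abbreviate $k(f,f)$ to $k[f]$. By (\ref{cov}) and
(\ref{pos}), all the forms $\Lambda^0{}_\nu(h)k^\nu$ are nonnegative. The
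$k^\mu$ are therefore Hermitian, and the limit of infinite boosts gives
\begin{equation}
k^0[f]+\re\bigl(e^{-i\theta}k^+[f]\bigr)\geq0,\qquad k^+=k^1+ik^2,
\label{null}
\end{equation}
for all $f\in E$ and all $\theta$.

In (\ref{ker}) the vector $\langle\psi,\sigma^\mu\psi\rangle$ is accompanied by
the scalar $\langle\psi,\sigma_3\psi\rangle$, and it is this scalar that we have
to reconstruct. To a Hermitian form $y$ on $E$ associate the Hermitian form
\begin{equation}
M_y=\tfrac12\Bigl(\,\sum_\mu k^\mu\otimes\overline{\sigma^\mu}
+y\otimes\sigma_3\Bigr)
\label{M}
\end{equation}
on $E\otimes\mathbb C^2$, the bar denoting complex conjugation. With
$Y=\frac12(k^0-y)$ it reads
\begin{equation}
M_y[f\up+f'\dn]=k^0[f]-Y[f]+\re k^+(f,f')+Y[f'] .
\label{MY}
\end{equation}
Call $y$ admissible if $M_y\geq0$. Following Ando \cite{ando}, we show that
there is a least admissible form.

On sequences $(f_0,f_1,\ldots)$ in $E$ with finitely many nonzero terms,
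consider
\[
Q[f_0,f_1,\ldots]=\sum_{n\geq0}\bigl(k^0[f_n]+\re k^+(f_n,f_{n+1})\bigr).
\]
This is the average over $\theta$ of the left-hand side of (\ref{null}) with
$f=\sum_n e^{in\theta}f_n$, so $Q\geq0$. Put
\[
Z[f]=\inf_{f_1,f_2,\ldots}Q[f,f_1,f_2,\ldots].
\]
This is the squared $Q$-distance from $(f,0,0,\ldots)$ to a linear subspace, and
therefore $Z$ is a nonnegative Hermitian form. The identity
\[
Q[f,f',f_2,\ldots]=k^0[f]+\re k^+(f,f')+Q[f',f_2,\ldots]
\]
gives $Z[f]\leq k^0[f]+\re k^+(f,f')+Z[f']$. By (\ref{MY}), the form
$y_*=k^0-2Z$ is admissible. On the other hand, for any admissible $y$, summing
(\ref{MY}) along a sequence gives
\[
Q[f_0,f_1,\ldots]=Y[f_0]+\sum_{n\geq0}M_y[f_n\up+f_{n+1}\dn]\geq Y[f_0].
\]
Hence $Z\geq Y$, that is, $y_*\leq y$.

A particular frame was used to construct $y_*$, but the result does not depend
on it. Taking traces with the Pauli matrices in (\ref{spinor}), we obtain
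$S\sigma^\nu S^\dagger=\sum_\mu\Lambda^\mu{}_\nu\sigma^\mu$ and
$S\sigma_3S^\dagger=\sigma_3$. Let $T(h)$ be the transpose of $S(h)^{-1}$.
Together with (\ref{cov}), these relations show that for all
$\xi\in E\otimes\mathbb C^2$
\begin{equation}
M_y[(h\otimes T(h))\xi]=M_{y^h}[\xi],\qquad y^h[f]\equiv y[hf].
\label{Mcov}
\end{equation}
Thus $y\mapsto y^h$ maps the set of admissible forms onto itself and preserves
their order. It must fix the least element, so $y_*^h=y_*$.

Now let $V$ be the Hilbert space obtained from $(E\otimes\mathbb C^2,M_{y_*})$
by dividing out the null vectors and completing. Denote the class of $\xi$ by
$\{\xi\}$. By (\ref{Mcov}), the operators $h\otimes T(h)$ induce a unitary
representation $D$ on $V$. Put
\[
U(g)=\{g\up\}\otimes\up+\{g\dn\}\otimes\dn\;\in V\otimes\mathbb C^2 .
\]
Since $T(h)S(h)^T=1$, we have $U(hg)=R(h)U(g)$, and (\ref{M}) gives
$\langle U(g'),\sigma^\mu U(g)\rangle=k^\mu(g',g)$. In particular $U(g)$ is
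continuous in $g$. Its components span a dense subspace of $V$, so $V$ is
separable and $D$ is strongly continuous. The vector $u=U(1)$ has norm one, and
$\langle u,U(r(\theta))\rangle=e^{-is\theta}$ with $\|U(r(\theta))\|=1$. This
forces $R(r(\theta))u=e^{-is\theta}u$. So the given kernel has the form
(\ref{ker}).

It remains to decompose $D$. A continuous unitary representation of $G$ on a
separable space is a direct integral of irreducible ones \cite{fol}. Almost all
components of $u$ obey the same rotation law as $u$. After normalizing them, we
obtain $k^\mu$ as an average, with respect to a probability measure, of kernels
(\ref{ker}) with $D$ irreducible and $u$ of the form (\ref{u}). The
coefficients may still be complex, $(a,b)=(a',b')+i(a'',b'')$. However, by
(\ref{F}), the functions $F^0$ and $F^2$ for $(a,b)$ are the sums of those for
the real pairs $(a',b')$ and $(a'',b'')$, whose squared norms add up to one.
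Replacing each complex pair by these two real pairs thus leaves the total $F^0$
and $F^2$ unchanged. The total $F^1$ vanishes before the replacement by
(\ref{con}), and after it by (\ref{F}). So the kernel does not change.

Conversely, any average of elementary kernels obeys (\ref{cov})--(\ref{con}).
It is continuous by dominated convergence, since $|k^\mu|^2\leq p^0p'^0$. We
have proved the following statement.

{\it For every real spin, the probability currents of the minimal formulation
are exactly the mixtures
\begin{equation}
j^\mu=\int j^\mu_{\kappa,\gamma}\,d\nu(\kappa,\gamma)
\label{mix}
\end{equation}
of the elementary currents of the extended formulations, where $\nu$ is a
probability measure independent of the state.}

\section{Coordinates and their dispersion}

Consider first an elementary current. At a fixed time, the field (\ref{field})
is the Fourier transform of $\chi({\bf p})v({\bf p})$, where
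\[
v({\bf p})=(p^0)^{-1/2}R(g_p)u
\]
is a smooth unit vector. The coordinate $x_i$ acts on $\chi v$ as
$i\partial_i=i\partial/\partial p_i$. Split $i\partial_i(\chi v)$ into its parts
parallel and orthogonal to $v$. As in band theory \cite{mv}, this gives, for any
${\bf c}\in\mathbb R^2$,
\begin{equation}
\begin{split}
\int x_i\,j^0d^2x&=\langle\chi,X_i\chi\rangle,\\
\int({\bf x}-{\bf c})^2j^0d^2x&=\sum_i\|(X_i-c_i)\chi\|^2+\int w\,|\chi|^2d^2p,
\end{split}
\label{split}
\end{equation}
where
\[
X_i=q_i+i\langle v,\partial_iv\rangle,\qquad
w=\sum_i\bigl(\|\partial_iv\|^2-|\langle v,\partial_iv\rangle|^2\bigr).
\]
We shall see that $\partial_iv$ is bounded. The dispersion is therefore finite
exactly when $\chi$ has square integrable first derivatives, and (\ref{split})
holds for all such $\chi$.

Let us calculate $X_i$ and $w$. By (\ref{rep}), the vectors $u_\pm=\Sigma_\pm u$
are
\begin{align*}
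u_+&=(\kappa a+b)\,|1\rangle\up+b\sqrt{\kappa^2+1+2s}\;|2\rangle\dn,\\
u_-&=a\sqrt{\kappa^2+1-2s}\;|{-1}\rangle\up+(\kappa b-a)\,|0\rangle\dn .
\end{align*}
Introduce the two numbers
\begin{equation}
\rho=\tfrac12(1+\kappa^2-s\cos\gamma),\qquad
\mu=\tfrac12(\cos\gamma-\kappa\sin\gamma).
\label{rhomu}
\end{equation}
By (\ref{F}), $F^2=-2i\mu\zeta+O(\zeta^2)$, so $\mu$ is the magnetic moment of
the current. Direct calculation gives
\[
\|u_+\|^2+\|u_-\|^2=4\rho,\qquad
\langle u,\sigma_1u_\pm\rangle=\pm\tfrac12-\mu .
\]
Put $\beta=|{\bf p}|/p^0=\tanh\zeta$. The scalar product of the images of $\xi'$
and $\xi$ under $(p^0)^{-1/2}R(L_1(\zeta))$ is
$\langle\xi',\xi\rangle_\beta=\langle\xi',(1+\beta\sigma_1)\xi\rangle$. The
vectors $u_\pm$ have $\Sigma_0=s\pm1$, so they are orthogonal and $\sigma_1$ has
no matrix elements on their span. With $B_i$ taken in the representation $R$,
it follows that
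\begin{equation}
\langle B_iu,B_iu\rangle_\beta=\rho\quad(i=1,2),\qquad
\langle u,B_1u\rangle_\beta=\tfrac12\beta,\qquad
\langle u,B_2u\rangle_\beta=i\beta\mu .
\label{B}
\end{equation}

The function $w$ is rotation invariant and does not depend on the phase of $v$.
We may thus evaluate it at $\theta=0$, using
$L_1(\zeta)L_1(\varepsilon_1)L_2(\varepsilon_2)$ in place of $g_p$. At
$\varepsilon_i=0$ we have $dp_1=p^0d\varepsilon_1$ and $dp_2=d\varepsilon_2$.
Hence (\ref{B}) gives
\begin{equation}
w=(1-\beta^2)\bigl(\rho-\tfrac14\beta^2\bigr)+\bigl(\rho-\beta^2\mu^2\bigr).
\label{w}
\end{equation}
Each of the two terms is a squared norm for all $\beta<1$, so $\rho\geq\frac14$
and $\rho\geq\mu^2$. Further, $i\partial_\theta v=(\Sigma_0-s)v$, and
(\ref{adj}), (\ref{B}) give
\[
i\langle v,\partial_\theta v\rangle=s(p^0-1)-\mu\beta|{\bf p}|,\qquad
\langle v,\partial_\zeta v\rangle=0 .
\]
Since $\partial_i\theta=-\epsilon_{ij}p_j/{\bf p}^2$, comparison with (\ref{tx})
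yields
\begin{equation}
X_i=\tilde x_i+\mu\,\frac{\epsilon_{ij}p_j}{p^0}.
\label{X}
\end{equation}
This is the quantum counterpart of the classical reduction of $x_\mu$ to
$\tilde x_\mu$.

Now take a general current (\ref{mix}). If $\int\rho\,d\nu=\infty$, every state
has infinite dispersion by (\ref{w}), and there is nothing to prove. We discard
such currents. For the others $\int\mu^2d\nu<\infty$, and we can average
(\ref{split}). Write $\bar\rho$ and $\bar\mu$ for the averages of $\rho$ and
$\mu$. The operator (\ref{X}) is linear in $\mu$, with a coefficient of length
$\beta$. So the average of $\sum_i\|(X_i-c_i)\chi\|^2$ exceeds its value at
$\bar\mu$ by
\[
\int(\mu-\bar\mu)^2d\nu\;\int\beta^2|\chi|^2d^2p .
\]
The average of the term with $w$ falls short of its value at
$(\bar\rho,\bar\mu)$ by the same amount. Therefore {\it eqs.~(\ref{split}),
(\ref{w}) and (\ref{X}) hold for every probability current, with $\bar\rho$ and
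$\bar\mu$ in place of $\rho$ and $\mu$.}

The difference $w-(\bar\rho-\bar\mu^2)=
(1-\beta^2)(\bar\rho+\bar\mu^2-\frac14\beta^2)$ is positive and tends to zero at
large momenta. We conclude that
\begin{equation}
\Delta^2>\Delta^2({\bf X})+\bar\rho-\bar\mu^2,\qquad
\inf_\chi\Delta^2=\bar\rho-\bar\mu^2 .
\label{inf}
\end{equation}
To check the second relation, take
$\chi({\bf p})=\lambda^{-1}\chi_0(({\bf p}-{\bf K})/\lambda)$ with $\chi_0$
smooth, normalized and of compact support. Let ${\bf K}\to\infty$ in a fixed
direction. On the support of $\chi$, the function $X_i-q_i$ tends uniformly to a
constant, which we choose as $c_i$. The second moment in (\ref{split}) then tends
to $\lambda^{-2}\|\nabla\chi_0\|^2+\bar\rho-\bar\mu^2$, and $\lambda$ can be
arbitrarily large.

Let us minimize (\ref{inf}) over the currents. Since
\begin{equation}
\bar\rho-\bar\mu^2=\int(\rho-\mu^2)\,d\nu+\int(\mu-\bar\mu)^2d\nu,
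\label{jensen}
\end{equation}
it is enough to consider the elementary ones. With $\kappa=\tan\delta$,
$0\leq\delta<\pi/2$, eq.~(\ref{rhomu}) becomes
\begin{equation}
\rho-\mu^2=\frac{1+\sin^2(\gamma+\delta)}{4\cos^2\delta}-\frac s2\cos\gamma .
\label{f}
\end{equation}
For $0\leq s\leq\frac12$ this is at least $(1-2s)/4$. Equality holds for
$\delta=\gamma=0$, that is, for $D^-_{1/2-s}$. The only other case of equality is
$s=0$, $\delta=0$, $\gamma=\pi$.

For $s>\frac12$ define $\delta_s\in(0,\pi/2)$ by $\cos^2\delta_s=1/(2s)$.
Condition (\ref{unit}) says that $\delta\geq\delta_s$. It gives
\begin{equation}
\rho-\mu^2\geq\frac s2\,H(\gamma),\qquad
H(\gamma)=2\sin^2\frac\gamma2+\sin^2(\gamma+\delta),
\label{H}
\end{equation}
with equality only for $\delta=\delta_s$. The derivative of $H$ factorizes,
\[
H'(\gamma)=2\sin\Bigl(\frac{3\gamma}2+\delta\Bigr)
\cos\Bigl(\frac\gamma2+\delta\Bigr).
\]
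At the zeros of the cosine, $H=1+\cos^2\delta>1$. At the zeros of the sine,
$\gamma=\frac23(n\pi-\delta)$ and $H=3\sin^2\frac13(\delta-n\pi)$. As
$\delta<\pi/2$, this is less than $3/4$ if $n$ is a multiple of 3, and greater
than $3/4$ otherwise. So the minimum of $H$ is $3\sin^2(\delta/3)$, and it is
taken only at $\gamma=-2\delta/3$ modulo $2\pi$. It increases with $\delta$,
whence
\[
\rho-\mu^2\geq\frac{3s}2\sin^2\frac{\delta_s}3 .
\]
Equality holds only for
\begin{equation}
D=D^+_{s-1/2},\qquad
u=\cos\frac{\delta_s}3\,|0\rangle\up-\sin\frac{\delta_s}3\,|1\rangle\dn .
\label{opt}
\end{equation}
This minimum is less than $3s/8$. The remaining current (\ref{exc}) has the
larger value $\rho-\mu^2=(2s+1)/4$. Together with (\ref{inf}) and
(\ref{jensen}), this gives our second statement.

{\it The infimum of the dispersion over all probability currents and all states
is the number $\ell^2$ in (\ref{main}), and no state attains it. For $s\neq0$
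exactly one current has $\inf_\chi\Delta^2=\ell^2$. For $s=0$ there are two,
with $\mu=\pm\frac12$.}

Finally, consider the currents whose mean position is
$\langle\chi,\tilde x_i\chi\rangle$ in all states of finite dispersion. By
(\ref{X}), these are the ones with $\bar\mu=0$. By (\ref{inf}), we then have to
minimize $\bar\rho$. For $s=0$ we have $\rho\geq\frac12$, and the equal mixture
of the two currents with $\kappa=0$ gives $\bar\rho=\frac12$, $\bar\mu=0$.

For $s>0$, let $z_*$ be the minimum point, on the half-line $z\geq z_0$, of the
convex function
\[
\Phi(z)=1+z-s\sqrt{\frac z{1+z}},\qquad
\Phi'(z)=1-\frac{s}{2\sqrt z\,(1+z)^{3/2}} .
\]
Then $z_*>0$. Put $\tau=s/(1+z_*)$. For an elementary current with
$\kappa^2=z\geq z_0$, eq.~(\ref{rhomu}) and the Schwarz inequality give
\[
2\rho+2\tau\mu=1+z-\tau\bigl(z_*\cos\gamma+\sqrt z\sin\gamma\bigr)
\geq1+z-\tau\sqrt{z_*^2+z}\,.
\]
The right-hand side is convex in $z$, and at $z_*$ it has the same value and
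derivative as $\Phi$. It is therefore at least
$\Phi(z_*)+\Phi'(z_*)(z-z_*)\geq\Phi(z_*)$. There remains the current
(\ref{exc}) with $s>\frac12$. In this case $\tau\leq\frac12$, and
\[
2\rho+2\tau\mu=1+s-\tau\geq s+\tfrac12\geq2s-\sqrt{s(s-\tfrac12)}
=\Phi(z_0)\geq\Phi(z_*).
\]
Averaging with $\bar\mu=0$, we obtain $2\bar\rho\geq\Phi(z_*)$.

Equality holds for $\kappa^2=z_*$, $\cot\gamma=\kappa$, $0<\gamma<\pi/2$, and
this current has $\mu=0$. The required representation exists. Indeed,
$\Phi'(z_0)\geq0$ exactly when $s\geq s_1=(2+\sqrt5)/8$. For these spins
$z_*=z_0$ and $D=D^+_{s-1/2}$. For $0<s<s_1$ we have $z_*>z_0$ and $s<1$, so $D$
belongs to the continuous series. This completes the proof of our third
statement.

{\it Every probability current whose mean position is that of the covariant
coordinates $\tilde x_i$ obeys (\ref{main2}), and the constant is the best
possible. For $|s|\geq s_1$ it equals}
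\[
m^2\tilde\ell^{\,2}=|s|-\tfrac12\sqrt{|s|\bigl(|s|-\tfrac12\bigr)} .
\]

\section{Concluding remarks}

We have shown that the relation between the two formulations of
Ref.~\cite{cp} can be inverted in the quantum theory. Once the position of an
anyon is described by a positive covariant current, the internal spin variables
can be reconstructed from that current. They consist of a unitary
representation of $\overline{SL(2,R)}$ and one spinor index, whatever the value
of the spin. The dimension of space-time entered through eq.~(\ref{null}): the
lightlike directions form a circle, so positivity is a condition on a
trigonometric polynomial in one variable.

Classically, the squared radius of the gauge orbit of $x_\mu$ is $(s^2+C)/m^2$,
and it vanishes when spin is parallel to momentum \cite{cp}. In the quantum
theory $s^2+C=\kappa^2+\frac14$ is restricted by unitarity, and the least
dispersion (\ref{main}) vanishes only at $|s|=\frac12$. For $s>\frac12$ the
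Majorana current of the parallel case has $m^2\inf\Delta^2=(2s+1)/4$, and the
Majorana-Dirac field has $(2s-1)/4$. Neither is optimal. The best current
(\ref{opt}) mixes two neighbouring eigenvalues of $P^\mu J_\mu$, and at large
spin it gives $3s/8$ in place of $s/2$.

All our statements concern a single free particle and currents with a
continuous kernel. We do not claim that the measure in (\ref{mix}) is unique,
and we have not considered statistics or interactions.

\newpage
\begin{thebibliography}{**}

\bibitem{any}
J.M. Leinaas and J. Myrheim, {\it Nuovo Cimento} {\bf B37}, 1 (1977);\\
F. Wilczek, {\it Phys. Rev. Lett.} {\bf 49}, 957 (1982).

\bibitem{jac}
R. Jackiw and V.P. Nair, {\it Phys. Rev.} {\bf D43}, 1933 (1991).

\bibitem{p1}
M.S. Plyushchay, {\it Phys. Lett.} {\bf B262}, 71 (1991).

\bibitem{md}
M.S. Plyushchay, {\it Phys. Lett.} {\bf B273}, 250 (1991).

\bibitem{cp}
J.L. Cort\'es and M.S. Plyushchay, {\it Anyons: minimal and extended
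formulations}, {\it Mod. Phys. Lett.} {\bf A10}, 409 (1995).

\bibitem{new}
T.D. Newton and E.P. Wigner, {\it Rev. Mod. Phys.} {\bf 21}, 400 (1949);\\
M.H.L. Pryce, {\it Proc. Roy. Soc.} {\bf A195}, 62 (1948).

\bibitem{cp2}
J.L. Cort\'es and M.S. Plyushchay,
{\it Intern. J. Mod. Phys.} {\bf A11}, 3331 (1996), hep-th/9505117.

\bibitem{hpv}
P.A. Horv\'athy, M.S. Plyushchay and M. Valenzuela,
{\it Ann. Phys.} {\bf 325}, 1931 (2010), arXiv:1001.0274.

\bibitem{mg}
J. Majhi, S. Ghosh and S.K. Maiti,
{\it Phys. Rev. Lett.} {\bf 123}, 164801 (2019);\\
J. Majhi and S. Ghosh, arXiv:2107.09342.

\bibitem{ggp}
B. Gerlach, D. Gromes and J. Petzold, {\it Z. Phys.} {\bf 204}, 1 (1967).

\bibitem{cas}
D.P.L. Castrigiano, {\it Causal localizations of the massive scalar boson},
{\it Lett. Math. Phys.} {\bf 114}, 2 (2024).

\bibitem{cdm}
C. De Rosa and V. Moretti, arXiv:2402.13894;\\
D.P.L. Castrigiano, C. De Rosa and V. Moretti,
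arXiv:2501.12699; arXiv:2607.21266.

\bibitem{narrow}
A.J. Bracken and G.F. Melloy, {\it J. Phys.} {\bf A32}, 6127 (1999);\\
I. B\"urck and R. Tumulka, arXiv:2603.04569.

\bibitem{ando}
T. Ando, {\it Acta Sci. Math. (Szeged)} {\bf 34}, 11 (1973);\\
for the related operator Fej\'er-Riesz theorem see
M.A. Dritschel and J. Rovnyak, arXiv:0903.3639.

\bibitem{sl2}
L. Puk\'anszky, {\it Math. Ann.} {\bf 156}, 96 (1964);\\
M.S. Plyushchay, {\it J. Math. Phys.} {\bf 34}, 3954 (1993).

\bibitem{fol}
G.B. Folland, {\it A Course in Abstract Harmonic Analysis}
(CRC Press, Boca Raton, 1995), sect.~7.4.

\bibitem{mv}
N. Marzari and D. Vanderbilt, {\it Phys. Rev.} {\bf B56}, 12847 (1997);\\
for the Dirac particle see C.-P. Chuu, M.-C. Chang and Q. Niu, arXiv:0911.4760.

\end{thebibliography}
\end{document}
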